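# The Marshall–Peierls sign rule fails at arbitrarily weak frustration in the square-lattice $J_1$–$J_2$ antiferromagnet

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove that on large periodic $L\times L$ lattices the ground state of the $J_1$–$J_2$ Heisenberg antiferromagnet has amplitudes of the wrong Marshall sign whenever $L^{-1+\eta}\le J_2/J_1\le 2/3$. The site spin and the exponent $\eta>0$ are arbitrary. The threshold of the sign rule, so far estimated at about $0.2$–$0.3$, therefore vanishes in the thermodynamic limit.

---

The signs of the ground-state amplitudes of an unfrustrated Heisenberg antiferromagnet are fixed by a theorem of Marshall and Peierls [1], later extended by Lieb, Schultz and Mattis [2,3]. Consider

$$H=\sum_{nn}\mathbf S_r\cdot\mathbf S_{r'}+\alpha\sum_{nnn}\mathbf S_r\cdot\mathbf S_{r'},\qquad \alpha=J_2/J_1, \tag{1}$$

for spins $s$ on the periodic $L\times L$ square lattice, with $L$ even and $N=L^2$. Put $q=2s$ and label the Ising states by the occupations $m_r=s+S^z_r\in\{0,\dots,q\}$. With $A$ one of the two sublattices, expand

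$$\Psi=\sum_m c_m|m\rangle,\qquad |m\rangle=(-1)^{\sum_{r\in A}(q-m_r)}\bigotimes_r|m_r\rangle. \tag{2}$$

For $\alpha\le0$ the lowest state with given $S^z_{total}=M$ has $c_m>0$ throughout its subspace. Let $\alpha_M(L)$ be the smallest $\alpha>0$ at which this rule fails for $M=0$.

Richter, Ivanov and Retzlaff [4] noted that $\alpha_M(L)>0$ by continuity, and argued that the rule survives a substantial frustration. They found $\alpha_M=0.28$ on the $4\times4$ lattice and $0.323$ in linear spin-wave theory for $N=\infty$. Later estimates for the infinite lattice are $0.2$–$0.3$ from exact diagonalization [5] and $0.26$ from the coupled-cluster method [6]. The weight of the wrong-sign states remains very small on clusters of up to 36 sites, although it need not remain so as $N\to\infty$ [7].

The rigorous results on (1) concern other properties. Reflection positivity constrains the total spin and the correlations [8,9]. No diagonal sign change makes all off-diagonal elements of $H$ nonpositive [10], but this does not decide the signs of the ground state.

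In this Letter we disprove the suggestion of a size-independent threshold. Let $E_F=2(1+\alpha)s^2N$ be the energy of the fully polarized state.

**Theorem.** *Fix $s$ and $0<\eta<1$. There is an $L_0$ such that the following holds for all even $L\ge L_0$ and all $0<\alpha\le2/3$. Every real eigenvector of (1) whose energy satisfies*

$$\alpha\,(E_F-E)\ge L^{1+\eta}$$

*has both strictly positive and strictly negative amplitudes $c_m$.*

Let $k=sN-|M|$. Polarizing one sublattice fully and placing all $k$ spin deviations on the other gives an Ising state of energy at most $E_F-4sk$. The rule therefore fails for the lowest state in the subspace $M$ as soon as $\alpha k\ge L^{1+\eta}$. For $M=0$ we have $4sk\ge L^2$, so

$$\alpha_M(L)\le L^{-1+\eta}\qquad (L\ge L_0).$$

We assume $c_m\ge0$ and pair the Schrödinger equation with a positive test function, in the manner of Barta [11] and with an exponential weight as in Agmon's method [12]. Our weight pushes the up spins along a lattice diagonal. The frustrating bonds then dominate unless they are blocked, which happens on stripes parallel to the force. Finitely many local relations show that nonnegative amplitudes cannot keep such stripes intact.

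*Equations for the amplitudes*: Suppose that $c_m\ge0$ for all $m$, and put

$$\psi(m)=c_m\prod_r\binom{q}{m_r}^{1/2},\qquad \Delta=E_F-E.$$

A *hop* $r\to r'$ moves one unit of occupation across an $nn$ or $nnn$ bond. It is allowed if $m_r>0$ and $m_{r'}<q$. With $\varepsilon_n$ the Ising energy of a configuration $n$, the Schrödinger equation is

$$2(\varepsilon_n-E)\psi(n)=\sum_{nn}\kappa\,\psi(n')-\alpha\sum_{nnn}\kappa\,\psi(n'),\qquad \kappa=(q-n_r+1)(n_{r'}+1). \tag{3}$$

The sums run over the allowed hops $n\to n'$.

Give a hop from $m$ the weight $w=m_r(q-m_{r'})$. Then $\kappa$ is the weight of the reverse hop, and $2(E_F-\varepsilon_m)=\sum_{nn}w+\alpha\sum_{nnn}w$. Multiplying (3) by any $v(n)>0$ and summing over $n$ gives

$$2\Delta=\Big\langle\sum_{nn}w\Big(1+\frac{v(m')}{v(m)}\Big)+\alpha\sum_{nnn}w\Big(1-\frac{v(m')}{v(m)}\Big)\Big\rangle. \tag{4}$$

The average is taken in the probability distribution $\mu(m)\propto\psi(m)v(m)$.

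Below, $C$ denotes constants that depend only on $s$. In particular $\Delta\le CN$, $|\varepsilon_n-E|\le CN$, and, by hypothesis, $\alpha\ge1/(CL)$.

*Stripes and their perturbations*: We first work in the plane, with $r=(x,y)$, $|r|=\max(|x|,|y|)$, $\mathbf e=(1,1)$ and height $g=x+y$. The *diagonal* $d$ is the line $x-y=d$. A *descent* is a hop $r\to r-\mathbf e$.

A *pattern* is a configuration $\pi(r)=p(x-y)$ with $p(d)\in\{0,q\}$. It allows no descent. A *perturbation* of $\pi$ is a finitely supported integer function $\xi$ with $\sum\xi=0$ and $0\le\pi+\xi\le q$.

A *staircase* is an integer function $\varphi$, nondecreasing in $x$ and in $y$, with $\varphi(r+\mathbf e)=\varphi(r)+1$. An example is $\varphi=y$. Every hop changes $\varphi$ by at most one. Writing $\varphi_\pm=\max(0,\pm\varphi)$, we call $\xi$ *exposed* if for some staircase

$$\sum\varphi_+\xi<0\qquad\text{or}\qquad\sum\varphi_-\xi>0. \tag{5}$$

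The level set $\varphi=t$ is called *row* $t$. It has one site on each diagonal. Between two adjacent diagonals all rows make the same horizontal or vertical *step*, whose uphill direction is that of increasing $g$. A hop from row $t-1$ to row $t$ is of one of three kinds:

- it stays on its diagonal ($nnn$, raising $g$ by 2);
- it moves one step downhill ($nn$, raising $g$ by 1);
- it moves two steps downhill ($nnn$, leaving $g$ unchanged).

If $\xi$ sums to zero on a row, its *transfer* across a step is the sum of $\xi$ over the part of that row on the uphill side of the step.

Fix a staircase and a *strip* of at least three consecutive diagonals. A *probe* is a perturbation supported in the strip, with sum $-1$ on some row $t$, $+1$ on row $t-1$, and zero on all other rows. A hop is *internal* if it goes from row $t-1$ to row $t$ and has both ends in the strip.

**Lemma 1.** *(a) If $\xi\ne0$, then $\pi+\xi$ allows a descent with one end in the support of $\xi$. If $\xi$ is exposed, the descent can be chosen so that the perturbation is exposed after it, and also after any one further $nn$ hop.*

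*(b) A probe is exposed, and stays exposed after any hop that is not internal. It also stays exposed after an internal hop if there is a step across which row $t$ or row $t-1$ then has negative transfer, while all rows other than these two have zero transfer.*

*Proof.* (a) Start at a site with $\xi<0$ and follow its diagonal upward to the first site $r$ with $\xi(r)\ge0$. The descent $r\to r-\mathbf e$ is allowed.

If $\sum\varphi_+\xi<0$, we can start at a site with $\varphi\ge1$. The descent then lowers this sum by one, and an $nn$ hop raises it by at most one. If $\sum\varphi_-\xi>0$, go downward from a site with $\xi>0$ and $\varphi\le-1$ instead.

(b) Let $J_u=\sum_{\varphi\ge u}\xi$. Then

$$\sum(\varphi-t+1)_+\,\xi=\sum_{u\ge t}J_u,\qquad \sum(\varphi-t)_-\,\xi=-\sum_{u\le t}J_u.$$

A probe has $J_t=-1$ and all other $J_u=0$. A hop changes at most one $J_u$. So (5) holds for the probe, and after any hop that does not go from row $t-1$ to row $t$.

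After a hop from row $t-1$ to row $t$, all row sums vanish. Choose a step and let $F_u$ be the transfer of row $u$ across it. Adding 1 to $\varphi$ on the uphill side of the step gives another staircase $\varphi'$, and

$$\sum(\varphi'-t)_+\,\xi=\sum_{u\ge t}F_u,\qquad \sum(\varphi'-t)_-\,\xi=-\sum_{u\le t-1}F_u.$$

This proves the claim about internal hops.

If the hop has an end outside the strip, choose the step that bounds the strip on that side. Only $F_t$ and $F_{t-1}$ can be nonzero. If both ends lie outside, then $F_t=-F_{t-1}=\pm1$. Otherwise the hop crosses the step downhill, and one of the two transfers equals $-1$. In either case (5) holds. ∎

*A local obstruction*: The next lemma says that next to every striped configuration there is an exposed one whose amplitude is at most polynomially smaller.

**Lemma 2.** *There are constants $\rho$ and $h$, depending only on $s$, with the following property. Let $m$ coincide on a square $|r|\le R$, $R\ge2\rho$, with a pattern having $p(0)\neq p(1)$. Then there are a probe $\xi$, supported in $|r|\le\rho$ with $-1\le\sum g\xi\le h-2$, and a configuration $m_1$ with*

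$$\psi(m_1)\ge\frac{\alpha^2}{CN}\,\psi(m).$$

*Either $m_1=m+\xi$, or $m_1$ results from $m+\xi$ by one hop. If that hop lies in the square, the perturbation after it is exposed.*

*Proof.* We use a bounded number of probes, listed below. Let $\delta$ be $N$ times the largest value of $\psi$ on the configurations $m_1$ that they provide. We must show that $\alpha^2\psi(m)=O(\delta)$.

Put $\beta=\alpha^2$, and call $\alpha^{\sum g\xi}\,\psi(m+\xi)$ the *value* of a perturbation $\xi$. The zero perturbation has value $G_0=\psi(m)$.

Write (3) at $n=m+\xi$ for a probe $\xi$, and multiply it by $\alpha^{1+\sum g\xi}\le1$. By Lemma 1(b), the left-hand side and all non-internal hops contribute $O(\delta)$. The internal hops give

$$\sum_{\text{same diagonal}}\kappa\cdot\text{value}=\sum_{\text{one step}}\kappa\cdot\text{value}-\beta\sum_{\text{two steps}}\kappa\cdot\text{value}. \tag{6}$$

Here and in the rest of the proof, errors $O(\delta)$ are not displayed. We write $[U,V]$ for the value with row $t$ in state $U$ and row $t-1$ in state $V$. The other rows carry a fixed *background*. An unperturbed row is in state $o$.

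Either $p$ alternates on $-3\le d\le3$, or three consecutive values in this range read $q00$, $qq0$, $00q$ or $0qq$. These four words are related by the maps $x\leftrightarrow y$ and $m_r\mapsto q-m_{-r}$. Both maps preserve (3), height differences and exposure. After a bounded translation, two cases remain.

*Case A: $p=(q,0,0)$ on the strip $d=0,1,2$.* Take $\varphi=y$. Let $a$ denote moving one unit within a row from $d=0$ to $d=1$, and $b$ from $d=0$ to $d=2$. We specify a probe by the occupations of its two rows. Equation (6) gives

$$\begin{array}{lll}
\text{row }t&\text{row }t-1&\\[2pt]
(q-1,0,0)&(q,1,0)&[o,a]+[a,o]=q[o,o],\\
(q-1,0,0)&(q,0,1)&[o,b]+[b,o]=[a,o]-\beta q[o,o],\\
(q-1,0,0)&(q-1,1,1)&2[o,ab]+[a,b]+[b,a]=q[o,b]+[a,a]-\beta q[o,a],\\
(q-2,1,0)&(q,0,1)&q[ab,o]+(q-1)[a,b]=2q[aa,o]-\beta q(q-1)[a,o],\\
(q-2,1,0)&(q,1,0)&2q[aa,o]+(q-1)[a,a]=q(q-1)[a,o].
\end{array} \tag{7}$$

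For $q=1$ the states $aa$ and $ab$ do not exist. We give them value zero, and the last two lines are then trivial.

Consider a background of value $G$ that leaves the rows $t_0,\dots,t_0+2K$ unperturbed. Let $a_t$ and $b_t$ be the values after putting one of these rows in state $a$ or $b$. The first line of (7) gives $a_t=qG/2+(-1)^tz$ for some $z$. The second gives $0\le b_t\le qG$ and

$$b_{t+1}-b_{t-1}=a_{t+1}-a_t=2(-1)^{t+1}z.$$

Summing over every second row yields $|z|\le qG/(2K)$. Thus, up to $O(G/K)$, adding $a$ to a row that has $2K$ unperturbed rows on one side multiplies the value by $q/2$.

We apply this to the empty background and to backgrounds consisting of a single $a$ or $b$, for which $G\le qG_0$. Let $b_t$ and $(ab)_t$ now refer to the empty background. Up to $O(G_0/K)$,

$$[a,o]=[o,a]=\tfrac q2G_0,\qquad [a,a]=\tfrac{q^2}4G_0,\qquad [a,b]=\tfrac q2b_{t-1},\qquad [b,a]=\tfrac q2b_t.$$

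To the same accuracy, the second line of (7) becomes

$$b_t+b_{t-1}=q(\tfrac12-\beta)G_0. \tag{8}$$

With (8), the third line gives $2(ab)_{t-1}=q\,b_{t-1}$, while the last two lines give $2(ab)_t=(q-1)\,b_t$. Comparing these on each of two adjacent rows shows that $b_t=O(G_0/K)$ on both. Hence

$$(\tfrac12-\beta)G_0\le CG_0/K+O(\delta),$$

with $C$ independent of $K$. Since $\frac12-\beta\ge\frac1{18}$, a fixed large $K$ gives $G_0=O(\delta)$.

*Case B: $p=(0,q,0,q,0)$ on $d=-1,\dots,3$.* Take $\varphi=y+1$ for $d\ge0$ and $\varphi=y$ for $d<0$. Both steps leaving $d=0$ are then uphill. Let $a$ be as before, and let $a'$ move one unit from $d=0$ to $d=-1$. On the strip $d=-1,0,1$, equation (6) gives

$$\begin{array}{lll}
(0,q-1,0)&(0,q,1)&[o,a]+[a,o]=q[o,o],\\
(0,q-1,0)&(1,q-1,1)&2[o,aa']+[a,a']+[a',a]=q[o,a]+q[o,a'],\\
(0,q-2,1)&(1,q,0)&q[aa',o]+(q-1)[a,a']=q(q-1)[a,o],
\end{array} \tag{9}$$

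and the same relations with $a$ and $a'$ exchanged. For $q=1$, the state $aa'$ has value zero.

Let $a_i$ and $a'_j$ be the values of single moves. Let $X_{ij}$ be the value with $a$ in row $i$ and $a'$ in row $j$. The first line of (9), with one move as background, gives

$$X_{ij}+X_{i,j-1}=qa_i\quad(i\ne j,j-1),\qquad X_{ij}+X_{i-1,j}=qa'_j\quad(j\ne i,i-1).$$

So $X_{ij}$ is unchanged when one index moves by two without meeting the other. The remaining lines of (9) become

$$2X_{ii}=X_{i,i+2}+X_{i+2,i},$$

$$qX_{ii}=(q-1)X_{i,i-2}=(q-1)X_{i+2,i},\qquad qX_{ii}=(q-1)X_{i,i+2}.$$

These imply $X_{i,i+2}+X_{i+2,i}=0$. By nonnegativity, $X_{i+2,i}=0$.

Because $a'_0+a'_1=qG_0$, we may number the rows so that $G=a'_0\ge G_0/2$. From now on the background is $a'$ in row 0, and all values refer to it. In this background we have shown that

$$a_2=a_4=0,\qquad a_3=qG.$$

Now use the strip $d=-1,\dots,3$ and rows $t\ge2$. Let $c$ move one unit from $d=2$ to $d=3$, and $f$ from $d=0$ to $d=3$. Internal hops that produce a negative transfer between $d=1$ and $d=2$ contribute $O(\delta)$, by Lemma 1(b). Listing the occupations on $d=0,\dots,3$, we obtain

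$$\begin{array}{lll}
(q,0,q-1,0)&(q,0,q,1)&[o,c]+[c,o]=q[o,o],\\
(q-1,1,q-1,0)&(q,0,q,1)&[a,c]+[ac,o]=q[a,o],\\
(q-1,0,q,0)&(q,1,q-1,1)&[a,c]+[o,ac]=q[o,c],\\
(q-1,0,q,0)&(q,0,q,1)&q[o,f]+q[f,o]=[a,c]-\beta q\big([o,c]+[a,o]\big).
\end{array} \tag{10}$$

For $t=2$ and $t=4$, the second line gives $[a,c]=(ac)_t=0$. The fourth line then gives $f_t=f_{t-1}=\beta c_{t-1}=0$. Hence $c_1=O(\delta/\beta)$, and the first line gives $c_2=qG+O(\delta/\beta)$.

For $t=3$, the third line now gives $[a,c]=q^2G+O(\delta/\beta)$. Since $f_2=f_3=0$, the fourth line reduces to

$$q^2(1-2\beta)\,G=O(\delta/\beta).$$

As $1-2\beta\ge\frac19$, this proves $\beta G_0=O(\delta)$. ∎

*The test function*: On the torus put $g=|x|+|y|$, with $|x|,|y|\le L/2$, and let $\ell(m)=\sum_r g(r)m_r$. A descent now means a hop that lowers $g$ by two. In each quadrant we reflect the coordinates so that $g=x+y+\text{const}$, and the preceding lemmas apply there.

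We fix the parameters

$$\Lambda=\Delta L^{-1-\eta/2},\qquad \gamma=\eta/8,\qquad D_0=h+9.$$

A number $\sigma\ge1$ will be chosen at the end, depending only on $s$ and $\eta$. The integer $R$ is taken large in terms of $s,\eta,\sigma$, and finally $L$ is taken large. The hypothesis of the theorem implies

$$L^{\eta/2}\le\Lambda\le CL,\qquad \alpha\Lambda^{1-2\gamma}\ge L^{\eta/4}/C. \tag{11}$$

A *window* $W$ is a square of radius $R$. In each quadrant we centre windows at the sites with $y\equiv P(x-y)\pmod{P^2}$, where $P=4R+4$. We omit the centres within distance $R+2$ of the boundary of the quadrant. Distinct centres are at least $2R+2$ apart, so no hop touches two windows. Away from the boundaries, each diagonal passes through a centre once in every $P^2$ sites.

Measure $r$ from the centre of $W$. A *frame* for $m$ consists of a pattern $\pi$ and integers $0\le R_1<R_2\le R$ such that

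- $m=\pi$ for $R_1<|r|\le R_2$;
- the restriction $\xi$ of $m-\pi$ to $|r|\le R_1$ has sum zero.

Its *width* is $\omega=R_2-R_1$ and its *depth* is $D=-\sum g\xi$.

A frame with $\omega\ge12$ survives any hop, with width at least $\omega/3$. To see this, let $\bar R=\lfloor(R_1+R_2)/2\rfloor$. Call the hop *inner* if both its ends have $|r|\le\bar R$, and *outer* otherwise. For an inner hop, replace $R_1$ by $\bar R$; the hop then acts on $\xi$. For an outer hop, replace $R_2$ by $\bar R-1$; then $\xi$ is unchanged. The descents supplied by Lemma 1(a) are inner.

Define

$$\chi_W(m)=\max\Big\{0,\ \max_{\text{frames}}\big[\sigma\min(D-1,D_0)-\gamma\log_3(R/\omega)\big]\Big\},\qquad v(m)=\Lambda^{-\ell(m)+\sum_W\chi_W(m)}. \tag{12}$$

For large $R$, a frame with positive score in (12) has $\omega\ge36$ and $D\ge2$. This gives two properties.

(P1) A hop that changes $\ell$ by $j$ lowers $\chi_W$ by at most $\sigma|j|+\gamma$. A descent lowers it by at most $\gamma$.

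(P2) If an $nn$ hop leads from $m$ to $m'$ and $\chi_W(m')>0$, then $m$ allows a descent in $W$ to some $m''$ with $\chi_W(m'')\ge\chi_W(m')-2\gamma$.

For (P1), carry the best frame through the hop. For (P2), take the best frame of $m'$, of depth $D\ge2$, and reverse the hop. The resulting frame of $m$ has depth at least $D-1\ge1$, so its perturbation is nonzero. The descent of Lemma 1(a) then raises the depth by two.

We call $W$ *striped* if $m$ coincides on all of $W$ with a pattern having $p(0)\ne p(1)$. Every frame then has $\xi=0$, since each diagonal through the inner square also meets the surrounding ring. Thus $\chi_W(m)=0$ for a striped window.

Let $\mathcal S$ be the set of configurations with at least one striped window. We derive two incompatible bounds on $\mu(\mathcal S)$.

*Striped windows must occur*: Let $B(m)$ be the number of allowed $nn$ hops and $Q(m)$ the number of allowed descents. An allowed $nnn$ hop forces one of its two legs through a given intermediate site to be allowed. So there are at most $4B$ allowed $nnn$ hops.

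We estimate the terms of (4). By (P1), every descent has $v(m')/v(m)\ge\Lambda^{2-\gamma}$.

An $nn$ hop has $v(m')/v(m)\le\Lambda$ unless it touches a window with $\chi_W(m')>0$. In that case (P2) provides a descent in the same window with

$$\frac{v(m')}{v(m)}\le\Lambda^{2\gamma-1}\,\frac{v(m'')}{v(m)}.$$

At most $CR^2$ hops are assigned to any one descent. By (11), for large $L$ they cancel at most half of the negative term $-\alpha w\,v(m'')/v(m)$ of that descent. Dropping all other negative terms in (4), we find

$$2\Delta+\tfrac12\alpha\Lambda^{2-\gamma}\langle Q\rangle\le6q^2\Lambda\langle B\rangle.$$

Consequently

$$\langle B\rangle\ge\frac{L^{1+\eta/2}}{3q^2},\qquad \langle Q\rangle=o(\langle B\rangle). \tag{13}$$

Call a bond $(r,r+\mathbf e)$ within a quadrant *defective* unless both ends are empty or both are full. A defective bond that allows no descent has $m_{r+\mathbf e}<m_r$. Along one diagonal of a quadrant, the total decrease of $m$ exceeds the total increase by at most $q$. Each increase is at most $q$ and provides a descent. There are therefore at most $(q+1)Q+4q(L+1)$ defective bonds.

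Consider an allowed $nn$ hop farther than $2P^2$ from all defective bonds and all quadrant boundaries. Around it $m$ is a pattern, with different values on the two diagonals $d,d+1$ joined by the hop. The diagonal $d$ passes through a window centre within distance $P^2$, and that window is striped.

It follows that $B\le C_R(Q+L)$ outside $\mathcal S$, with $C_R$ independent of $L$. Since $B\le4N$ always,

$$\langle B\rangle\le C_R(\langle Q\rangle+L)+4N\mu(\mathcal S).$$

Together with (13), this shows that for large $L$

$$\mu(\mathcal S)\ge\frac{\langle B\rangle}{8N}\ge\frac1L. \tag{14}$$

*Striped windows cannot occur*: Let $m\in\mathcal S$, and choose a striped window $W$. Lemma 2 gives $\xi$ and $m_1$. The configuration $m+\xi$ has a frame with radii $\rho$ and $R$. Whether the possible extra hop is inner or outer, $m_1$ therefore has a frame whose perturbation is exposed. Its depth lies between $-h$ and $3$, and $\ell(m_1)\le\ell(m)+h$.

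We now proceed in rounds. Given $m_j$ with such a frame, make the descent of Lemma 1(a), reaching a configuration $n$. Equation (3) at $n$ and nonnegativity give

$$\alpha\psi(m_j)\le2|\varepsilon_n-E|\,\psi(n)+\sum_{nn}\kappa\,\psi(n').$$

Hence we can choose $m_{j+1}$, equal to $n$ or one $nn$ hop away from it, with

$$\psi(m_{j+1})\ge\frac{\alpha}{CN}\,\psi(m_j).$$

The perturbation of the new frame is still exposed, by Lemma 1(a). Each round lowers $\ell$ by at least one and raises the depth by 1, 2 or 3. If the $nn$ hop is outer, the depth rises by exactly 2.

Stop when the depth first exceeds $D_0$, and call the final configuration $m^*$. The number of rounds is at most $T=D_0+h+1$, and at most $(D_0+h+3)/2$ of them contain an outer hop. For large $R$ the width stays above 12 throughout, and the final width is at least $3^{-2T-2}R$. Thus

$$\chi_W(m^*)-\chi_W(m)\ge\sigma D_0-\gamma(2T+2).$$

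Other windows are affected only by the outer $nn$ hops and by the extra hop of Lemma 2. By (P1), their total loss is at most

$$(\sigma+\gamma)\,\frac{D_0+h+3}{2}+2\sigma+\gamma.$$

Since $D_0=h+9$, the sum of all the $\chi_W$ increases by at least $\sigma-C$. Using also $\ell(m^*)\le\ell(m)+h$, $\alpha\ge1/(CL)$ and $\Lambda\le CL$, we get

$$\mu(m^*)\ge L^{-C}\Lambda^{\sigma}\mu(m).$$

The configurations $m$ and $m^*$ differ on at most $C$ sites, so each $m^*$ arises from at most $L^C$ configurations $m$. Summing over $m\in\mathcal S$ gives

$$\mu(\mathcal S)\le L^{C_*}\Lambda^{-\sigma}. \tag{15}$$

The number of rounds and the probes depend only on $s$. The constant $C_*$ is therefore independent of $\sigma$ and $R$.

We may now choose $\sigma=2(C_*+2)/\eta$. Then (11) and (15) give $\mu(\mathcal S)\le L^{-2}$, contradicting (14). So the amplitudes cannot all be nonnegative. The same argument applies to $-\Psi$, and the theorem is proved. ∎

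*Concluding remarks*: On periodic $L\times L$ lattices the exact Marshall–Peierls rule survives no fixed frustration $0<\alpha\le2/3$ as $L\to\infty$. This holds for every site spin, in the ground state and in the lowest state at any fixed magnetization per site below saturation. The weaker rule $c_m\ge0$ fails as well. No assumption about a gap, nondegeneracy or magnetic order was needed.

The theorem is consistent with the finite-lattice data of Refs. [4,5]. The value of $L_0$ produced by the proof is very large, and the weight (12) selects configurations far from those that dominate the ground state. The positive estimates of $\alpha_M$ cannot, however, be the infinite-lattice threshold of the exact rule.

We have not estimated the total weight of the wrong-sign states, so the approximate use of the rule in variational wave functions is not called into question. We have also not proved a matching lower bound on $\alpha_M(L)$. Whether it is of order $1/L$ remains open.
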